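# One-stage rounding for submodular facility location

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Submodular Facility Location has a polynomial-time $O(\log\log n)$-approximation. The algorithm clusters the facilities hierarchically and gives each cluster a random threshold. Each client goes to the lowest cluster in which its fractional mass reaches the threshold. A single threshold distribution controls both the opening cost and the connection cost. The only results used without proof are textbook facts about the Lovász extension.

## 1. Introduction

In *Submodular Facility Location* (SFL) we are given a set $C$ of $n\ge2$ clients, a set $F$ of $m$ facilities, and a metric $d$ on $C\cup F$, with distance zero allowed. We also have a value oracle for a monotone submodular function $g:2^C\to\mathbb R_{\ge0}$ with $g(\emptyset)=0$. We seek an assignment $\varphi:C\to F$ minimizing the sum of
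$$\operatorname{open}(\varphi)=\sum_{f\in F}g(\varphi^{-1}(f))\qquad\text{and}\qquad \operatorname{conn}(\varphi)=\sum_{c\in C}d(c,\varphi(c)).$$

**Previous results.** Svitkina and Tardos [14] gave an $O(\log n)$-approximation. Abbasi, Adamczyk, Bosch-Calvo, Byrka, Grandoni, Sornat and Tinguely [1] gave a randomized $O(\log\log n)$-approximation. Elmachtoub, Natura and Neuwohner [7] recently showed that this order is optimal for algorithms making polynomially many value queries. They cite [1] for the upper bound, and I know of no other proof of it.

We reprove the main theorem of [1], with explicit constants. As in [1], the guarantee is in expectation.

**Theorem.** *SFL has a randomized polynomial-time algorithm whose expected cost is at most*
$$\max\bigl\{38,\ 8\ln(1+\lceil\log_2 n\rceil)\bigr\}\cdot\mathrm{OPT}=O(\log\log n)\cdot\mathrm{OPT}.$$

**What is new.** The proof in [1] has five parts:

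1. two reductions, which bound the number of facilities and the aspect ratio;
2. a first rounding stage, which samples repeatedly from a configuration LP;
3. an embedding of the residual instance into a tree, quoted from [8];
4. a reduction to an auxiliary problem, Descendant-Leaf Assignment;
5. a second, adaptive rounding stage, whose two cases come from a dichotomy lemma quoted from Bosman and Olver [3].

We replace both rounding stages by one rule, using a random threshold with exponentially increasing density. An integral identity takes the place of the dichotomy lemma and its case analysis. The same threshold is also small often enough to do the work of the sampling stage. Parts 1 and 4 disappear. Part 3 is replaced by a weaker, standard partition lemma, which we prove in full. Unlike the rounding in [1], ours never evaluates $g$.

**Borrowed ideas.** Paying for metric distortion with a small probability of remaining unassigned is from [1]. Charging bottom-up to the decrease of the Lovász extension is from [3], and our Lemma 2 can be seen as an averaged form of their Lemma 5.2. The relaxation and its rounding by uniform thresholds appear in [5], following [11]. Filtering is from [12]. The partition is that of [4], applied at all scales as in [2, 8]. Truncated exponential distributions are familiar from ball growing [2] and ski rental [10].

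## 2. The relaxation

The *Lovász extension* of $g$ is
$$\hat g(y)=\int_0^\infty g(\{c:y_c\ge t\})\,dt\qquad(y\in\mathbb R_{\ge0}^C).$$
It is clearly monotone and positively homogeneous, and $\hat g(\mathbf 1_S)=g(S)$. It is classical [6, 13] that
$$\hat g(y)=\max\Bigl\{\langle w,y\rangle:\ \sum_{c\in S}w_c\le g(S)\text{ for all }S\subseteq C\Bigr\},$$
and that the greedy algorithm finds a maximizer. We use two consequences.

First, $\hat g$ is subadditive: $\hat g(y+y')\le\hat g(y)+\hat g(y')$.

Second, the ellipsoid method [9] solves the following program in polynomial time:
$$\min\ \underbrace{\sum_f\hat g(z^f)}_{\operatorname{open}(z)}+\underbrace{\sum_{c,f}d(c,f)z^f_c}_{\operatorname{conn}(z)}\qquad\text{subject to}\qquad z\ge0,\quad\sum_f z_c^f=1\ \ (c\in C).$$
Its integral solutions are the assignments. So an optimal solution $z$, which we now fix, satisfies $\operatorname{open}(z)+\operatorname{conn}(z)\le\mathrm{OPT}$.

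## 3. The algorithm

Put $k=\lceil\log_2n\rceil$, $L=3k$ and $\lambda=\ln(k+1)$.

**Step 1: filter.** For each client $c$ let
$$r_c=2\sum_f d(c,f)z_c^f,\qquad A_c=\{f\in F:d(c,f)\le r_c\}.$$
By Markov's inequality, the distribution $(z_c^f)_f$ has mass at least $1/2$ on $A_c$. Let $(x_c^f)_f$ be this distribution conditioned on $A_c$. Then $x\le2z$, and
$$V:=\sum_f\hat g(x^f)\le2\operatorname{open}(z),\qquad R:=\sum_c r_c=2\operatorname{conn}(z).$$
For $B\subseteq F$ write $x^B=\sum_{f\in B}x^f\in[0,1]^C$.

**Step 2: cluster.** Let $\Delta_i=2R\cdot2^{i-L}$. A partition of $F$ *splits* $A_c$ if none of its parts, called *clusters*, contains all of $A_c$. Sample partitions as in the following lemma, which is proved in Section 6.

**Lemma 1.** *One can sample in polynomial time partitions $\mathcal B_1,\dots,\mathcal B_L$ of $F$, each refining the next, such that:*

- *(a) every cluster of $\mathcal B_i$ has diameter at most $\Delta_i$;*
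- *(b) $\mathcal B_L$ splits no $A_c$;*
- *(c) $\Delta_i\cdot\Pr[\mathcal B_i\text{ splits }A_c]\le8(k+1)r_c$ for all $i$ and $c$.*

**Step 3: round.** Process the levels $i=1,\dots,L$ in order. At level $i$, each cluster $B\in\mathcal B_i$ draws a fresh independent threshold $\theta\in(0,1]$ with
$$\Pr[\theta\le t]=P(t):=\frac{e^{\lambda t}-1}{k}\qquad(0\le t\le1).$$
The cluster *catches* every client $c$ that was unassigned at the start of the level and has $x_c^B\ge\theta$. These clients are assigned to one arbitrary facility $f_B\in B$. A client caught by several clusters picks any of them.

If $\mathcal B_i$ does not split $A_c$, then $x_c^B=1$ for some $B\in\mathcal B_i$, so $c$ is assigned at level $i$ or earlier. By (b), every client is assigned.

The analysis uses two properties of $P$, one for each part of the cost:
$$P'(t)=\lambda\Bigl(P(t)+\frac1k\Bigr),\qquad\qquad P(t)\ge\frac{\lambda t}{k}.\tag{1}$$

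## 4. Opening cost

**Lemma 2.** *Let $y\in[0,1]^C$, draw $\theta$ from $P$, and put $S=\{c:y_c\ge\theta\}$. Let $y'$ be $y$ with the coordinates in $S$ set to zero. Then*
$$\mathbb E\,g(S)\le\lambda\Bigl(\hat g(y)-\mathbb E\,\hat g(y')+\frac{\hat g(y)}k\Bigr).$$

*Proof.* Let $G(t)=g(\{c:y_c\ge t\})$, so that $\hat g(y)=\int_0^1G$ and $g(S)=G(\theta)$. By (1),
$$\mathbb E\,g(S)=\int_0^1P'G=\lambda\Bigl(\int_0^1PG+\frac{\hat g(y)}k\Bigr).$$
Since $y'\le y$ and all coordinates of $y'$ are below $\theta$, we have $\hat g(y')\le\int_0^\theta G$. Hence
$$\int_0^1PG=\mathbb E\int_\theta^1G\le\hat g(y)-\mathbb E\,\hat g(y').\qquad\square$$

Fix the partitions and set $\mathcal B_{L+1}=\mathcal B_L$. For $U\subseteq C$, let $y|_U$ denote $y$ with the coordinates outside $U$ set to zero, and define
$$\Phi_i(U)=\sum_{B\in\mathcal B_i}\hat g(x^B|_U).$$
The partitions are nested and $\hat g$ is subadditive and monotone, so
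$$0\le\Phi_{i+1}(U)\le\Phi_i(U)\le V.\tag{2}$$

Let $U_i$ be the set of clients unassigned at the start of level $i$, with $U_{L+1}=\emptyset$. Let $S_{i,B}$ be the set caught by $B$ at level $i$. Condition on $U_i$ and apply Lemma 2 to $y=x^B|_{U_i}$. Here $S=S_{i,B}$ and $y'\ge x^B|_{U_{i+1}}$. Summing over $B$, taking expectations and using (2), we get
$$\mathbb E\sum_{B\in\mathcal B_i}g(S_{i,B})\le\lambda\Bigl(\mathbb E\,\Phi_i(U_i)-\mathbb E\,\Phi_{i+1}(U_{i+1})+\frac Vk\Bigr).$$
Since $g$ is monotone and subadditive, $\operatorname{open}(\varphi)\le\sum_{i,B}g(S_{i,B})$. The sum over the $3k$ levels telescopes, giving
$$\mathbb E\operatorname{open}(\varphi)\le\lambda(V+3V)\le8\lambda\operatorname{open}(z).\tag{3}$$

## 5. Connection cost

Fix a client $c$, and let $\ell$ be the level at which it is assigned. Thresholds are positive, so a cluster that catches $c$ meets $A_c$. By (a),
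$$d(c,\varphi(c))\le r_c+\Delta_\ell.$$
If $\ell\le2k$, then $\Delta_\ell\le2R\cdot2^{-k}\le2R/n$.

Higher levels are rarely reached. At every level $\sum_Bx_c^B=1$. So for any fixed partitions, (1) gives
$$\Pr[\ell>2k\mid\mathcal B_1,\dots,\mathcal B_L]=\prod_{i=1}^{2k}\prod_{B\in\mathcal B_i}\bigl(1-P(x_c^B)\bigr)\le\prod_{i=1}^{2k}e^{-\lambda/k}=\frac1{(k+1)^2}.$$
For $i>2k$, the event $\ell=i$ requires both that $\mathcal B_{i-1}$ splits $A_c$ and that $\ell>2k$. By (c),
$$\Delta_i\Pr[\ell=i]\le\frac{2\Delta_{i-1}\Pr[\mathcal B_{i-1}\text{ splits }A_c]}{(k+1)^2}\le\frac{16\,r_c}{k+1}.$$
There are $k$ such levels, so
$$\mathbb E\,d(c,\varphi(c))\le17r_c+2R/n.\tag{4}$$
Summing over the clients gives $\mathbb E\operatorname{conn}(\varphi)\le19R=38\operatorname{conn}(z)$. Together with (3), this is the bound in the Theorem. It remains to prove Lemma 1.

## 6. Proof of Lemma 1

Call two facilities adjacent if they lie in a common $A_c$, and let $\mathcal B_L$ consist of the connected components. This gives (b). A path with the fewest edges uses each $A_c$ at most once, so each component has diameter at most $\sum_c2r_c=\Delta_L$.

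For $i=L-1,\dots,1$, draw a radius $\rho$ uniformly from $[0,\Delta_i/2]$ and, independently, a uniformly random order of the clients. Label each facility with the first client within distance $\rho$ of it, if there is one. Let $\mathcal Q_i$ group the facilities by label, with unlabelled facilities as singletons. Let $\mathcal B_i$ be the common refinement of $\mathcal Q_i$ and $\mathcal B_{i+1}$. The partitions are then nested and satisfy (a).

For (c) we may assume $R>0$ and $i<L$. List the clients as $p_1,\dots,p_n$ by nondecreasing distance from $c$. Let $p_j$ be the first client in the random order with $d(c,p_j)\le\rho+r_c$. It exists because $c$ itself qualifies. No earlier client labels a facility of $A_c$. So if $d(c,p_j)\le\rho-r_c$, then all of $A_c$ receives the label $p_j$.

Therefore $\mathcal Q_i$ splits $A_c$ only if, for some $j$,
$$|\rho-d(c,p_j)|\le r_c\qquad\text{and}\qquad p_j\text{ comes first among }p_1,\dots,p_j.$$
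For fixed $j$ these two events are independent, with probabilities at most $4r_c/\Delta_i$ and exactly $1/j$. Since $\sum_{j\le n}1/j\le k+1$,
$$\Pr[\mathcal Q_i\text{ splits }A_c]\le4(k+1)r_c/\Delta_i.$$
Finally, $\mathcal B_i$ splits $A_c$ only if one of $\mathcal Q_i,\dots,\mathcal Q_{L-1}$ does. Summing the geometric series gives (c). This completes the proof of Lemma 1 and of the Theorem. $\square$

## 7. Remarks

**Random bits.** Each radius and threshold is generated from a uniform number in $[0,1]$, which is only compared with polynomially many efficiently computable values. So $O(\log(nm))$ bits per number decide all comparisons, except with probability at most $1/n$. In that event, send each client to its nearest facility. This costs at most $n\cdot\mathrm{OPT}$, because $g(\{c\})\le\operatorname{open}(z)$ for each $c$. Finite precision therefore adds at most $1$ to the ratio.

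**The variants in [1].** Two small changes give the other three approximation theorems of [1]. In each case the objective of the relaxation is changed to match the problem.

*Ordered opening costs.* Suppose each facility has its own monotone submodular $g_f$ with $g_f(\emptyset)=0$, and these functions form a known chain under pointwise comparison. Choose $f_B$ to be the cheapest facility of $B$. Use $\hat g_f$ in $V$ and $\hat g_{f_B}$ in $\Phi_i$. Inequality (2) still holds, since enlarging $B$ can only make $f_B$ cheaper. The rest of the proof is unchanged. This covers the multiplicative costs $w_fg(S)$ and the additive costs $p_f\mathbf 1[S\ne\emptyset]+g(S)$.

*Weighted clients.* Suppose in addition that $c$ pays $a_c\,d(c,\varphi(c))$, where $0<\alpha\le a_c\le1$. Take $k=\lceil\log_2(n/\alpha)\rceil$ and keep the definitions of $r_c$ and $R=\sum_cr_c$. The last term of (4) becomes $2\alpha R/n$. Since $\alpha R\le\sum_ca_cr_c=2\operatorname{conn}(z)$, the connection factor is still $38$, and the ratio is $O(\log\log(n/\alpha))$. Universal Stochastic Facility Location is the case $g(S)=\Pr[\text{some client of }S\text{ is active}]$, $g_f=w_fg$ and $a_c=g(\{c\})$.

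## References

[1] F. Abbasi, M. Adamczyk, M. Bosch-Calvo, J. Byrka, F. Grandoni, K. Sornat, A. Tinguely. An $O(\log\log n)$-approximation for submodular facility location. ICALP 2024; arXiv:2211.05474.

[2] Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. FOCS 1996.

[3] T. Bosman, N. Olver. Improved approximation algorithms for inventory problems. IPCO 2020; arXiv:1912.00101.

[4] G. Călinescu, H. Karloff, Y. Rabani. Approximation algorithms for the 0-extension problem. SODA 2001.

[5] C. Chekuri, A. Ene. Submodular cost allocation problem and applications. ICALP 2011.

[6] J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 1970.

[7] A. N. Elmachtoub, B. Natura, M. Neuwohner. Settling the approximability of submodular facility location. arXiv:2610.18828, 2026.

[8] J. Fakcharoenphol, S. Rao, K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. *J. Comput. Syst. Sci.* 69, 2004.

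[9] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[10] A. Karlin, M. Manasse, L. McGeoch, S. Owicki. Competitive randomized algorithms for nonuniform problems. *Algorithmica* 11, 1994.

[11] J. Kleinberg, É. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. *J. ACM* 49, 2002.

[12] J.-H. Lin, J. S. Vitter. $\varepsilon$-approximations with minimum packing constraint violation. STOC 1992.

[13] L. Lovász. Submodular functions and convexity. In *Mathematical Programming: The State of the Art*, 1983.

[14] Z. Svitkina, É. Tardos. Facility location with hierarchical facility costs. SODA 2006; *ACM Trans. Algorithms* 6, 2010.
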